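# Caching in matchings simulates graph coloring: a short proof of the Sadeh–Kaplan lower bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sadeh and Kaplan proved that when a cache consists of $k$ matchings on $n+n$ nodes, the competitive ratio of every online algorithm must grow with $n$. We give a short proof of their theorem. The idea is that requests to one fixed graph can force the cache to color the vertices of any graph we choose. A few lines of linear algebra then give the randomized lower bound $\Omega(\log n\log k)$ for all $2\le k\le\sqrt n$, slightly more than was known. The same lemma also gives $\Omega((n/k)^{1/3})$ for every $k\ge3$, which rules out a polylogarithmic competitive ratio.

## 1. Introduction

In *Caching in Matchings*, requests are edges of $K_{n,n}$. The cache is a set of edges properly colored with the colors $0,\dots,k-1$, one color per matching. A requested edge must be brought into the cache if it is absent. *Fetching* an edge, that is, inserting or recoloring it, costs 1 and is allowed at any time. Evictions are free.

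An algorithm is $\rho$-competitive if its expected cost on every fixed request sequence is at most $\rho\cdot\mathrm{OPT}$ plus a constant depending on $n$ and $k$. Let $\mathrm{Det}(n,k)$ and $\mathrm{Rand}(n,k)$ be the best ratios of deterministic and randomized algorithms. Throughout, $2\le k<n$ and logarithms are binary.

### Known results

Requests at a single node form a paging instance, so

$$\mathrm{Det}\ge k\quad\text{and}\quad \mathrm{Rand}=\Omega(\log k)\tag{1}$$

by the classical paging bounds [7, 3]. Sadeh and Kaplan [6] introduced the problem and showed $\mathrm{Det}\le nk$ and $\mathrm{Rand}=O(n\log k)$ by a short reduction to connection caching. Their main result is that a dependence on $n$ is unavoidable.

**Theorem (Sadeh–Kaplan).**
$$\mathrm{Det}=\Omega\Big(\max\Big\{\frac nk,\,k\Big\}\Big),\qquad \mathrm{Rand}=\Omega\Big(\max\Big\{1,\ \log\frac{n}{k^2\log k}\Big\}\cdot\log k\Big).$$
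*In particular, $\mathrm{Rand}=\Omega(\log n)$ for every $k$.*

I know of no other proof of these bounds and no improvement on them.

### What is new

**Theorem 1.** $\mathrm{Rand}=\Omega\big(\log\frac nk\cdot\min\{\log k,\ \log\frac nk\}\big)$.

**Theorem 2.** $\mathrm{Det}\ge\frac13\lfloor \frac n{6k}\rfloor$.

Together with (1), these imply the whole Sadeh–Kaplan theorem. For $k\le\sqrt n$, Theorem 1 gives $\Omega(\log n\log k)$. For $k>\sqrt n$, their randomized bound is just the paging bound.

The randomized bound is the hard part of [6]. That proof passes through an auxiliary problem with edge insertions and deletions. It merges gadgets in a hierarchy of doubling lengths, runs a multi-round protocol inside each merge, and balances parameters across the levels. It also needs a separate bijection argument when $k$ is not a power of two.

Our proof needs none of these steps. It rests on one simulation lemma (Section 3), which turns the problem into vertex coloring with any number $q\le k$ of colors. The hard coloring instance is then a single linear map (Section 4). The proof of Theorem 2 (Section 5) is a shortened form of the argument in [6]. Sections 2–5 use no outside results.

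The simulation lemma also yields a much stronger bound. Its proof (Section 6) uses Gallager's codes and is not needed for the results above.

**Theorem 3.** *For $k\ge3$, $\mathrm{Rand}=\Omega((n/k)^{1/3})$.*

This settles, negatively, the question left open in [6] of whether randomization can achieve a polylogarithmic ratio.

### Credit

The gadget of Section 2 is from [6], where a wire is called a road. So are the ideas of repeating requests and of revealing a color shift bit by bit. Competitive vertex recoloring was introduced by Azar, Machluf, Patt-Shamir and Touitou [1], who proved an $\Omega(\log q\log(N/q))$ lower bound for $q$ colors and $N$ vertices. Section 4 is a bound of that type. Revealing a hidden point one coordinate at a time is familiar from convex body chasing [2].

## 2. Wires

Let $w$ be the power of two with $k\le w<2k$. Let $B$ be the $k$-regular bipartite graph with nodes $a_x,b_x$ for $0\le x<w$ and edges $a_xb_{x\oplus c}$ for $0\le c<k$, where $\oplus$ is bitwise exclusive-or. Its *standard coloring* gives $a_xb_{x\oplus c}$ the color $c$. The two sides have equal size, so

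$$\text{a matching in $B$ misses equally many $a$-nodes and $b$-nodes.}\tag{2}$$

A *brick* is a copy of $B-a_0b_0$. A *wire* of length $W$ is a sequence of $W$ disjoint bricks, with an edge called a *link* from $b_0$ of each brick to $a_0$ of the next. Its *tail* is the first $a_0$, and its *head* is the last $b_0$.

**A cached wire has a color.** In a cached brick, every node other than $a_0,b_0$ sees all $k$ colors. By (2), the one color that the brick leaves free at $a_0$ is also the one it leaves free at $b_0$. Call this the color of the brick. Any further cached edge at $a_0$ or $b_0$ must have this color. Hence all bricks of a cached wire have the same color, the *color of the wire*, and so does any cached edge attached to its head or tail.

**The color can be changed at cost $7W$.** In the standard coloring a brick has color 0. To give it a color $c\ne0$, exchange the colors $0$ and $c$ on the path $a_0b_ca_cb_0$. Doing this in every brick, and giving the links the color of the bricks, defines one coloring of the wire for each color. Any two of these $k$ colorings differ on at most $7W$ edges.

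## 3. The simulation lemma

A *$q$-coloring* of a graph is a proper vertex coloring that uses at most $q$ of the $k$ colors.

**Lemma.** *Let $2\le q\le k$. For $t=1,\dots,T$, let $H_t^0,H_t^1$ be graphs on a common set of $N\ge q$ vertices, each with at most $m$ edges and no isolated vertex. Let $1\le D\le N$ be an integer. Suppose that:*

1. *for every $\beta\in\{0,1\}^T$, the graphs $H_1^{\beta_1},\dots,H_T^{\beta_T}$ have a common $q$-coloring;*
2. *for every $t$, each $q$-coloring of $H_t^0$ differs from each $q$-coloring of $H_t^1$ on at least $D$ vertices.*

*If $n\ge 6kNTm$, then $\mathrm{Rand}(n,k)\ge TD/(18N)$.*

**Proof.** Put $W=Tm$. Let $G$ consist of the following parts.

- A wire of length $W$ for each of the $N$ vertices.
- A *hub*, which is a copy of $B$ without the $q$ edges $a_0b_0,\dots,a_0b_{q-1}$.
- For each $c<q$, a *palette wire* of length $W$, with its tail joined to the hub's node $b_c$.

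This uses $w((N+q)W+1)\le6kNW\le n$ nodes per side. For each vertex $u$, let $s_u$ be the edge from the head of its wire to the hub's node $a_0$. These edges are not part of $G$.

Suppose that $G+s_u+s_v$ is cached. The edges $s_u$ and $s_v$ meet, so the wires of $u$ and $v$ have different colors. Moreover, the hub's own edges leave the color of $s_u$ free at $a_0$, and so by (2) they leave it free at some $b$-node. Every $b$-node of the hub has degree $k$ in $G$, so this color appears on an edge to a palette wire. The same holds for $s_v$. Thus:

> $(*)$ If $G+s_u+s_v$ is cached, then the wires of $u$ and $v$ have different colors, and both are colors of palette wires.

*The requests.* A *round* for a graph $H$ is the following sequence.

```
repeat D times:                  (each repetition is a sweep)
    for each edge uv of H:
        repeat W times:          (each repetition is a pass)
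            request every edge of G + s_u + s_v
```

A *phase* consists of rounds for $H_1^{\beta_1},\dots,H_T^{\beta_T}$, where $\beta$ is a fresh uniformly random string. The input consists of many phases.

*Offline cost.* Keep $G$ cached, with the standard coloring on the hub and color $c$ on palette wire $c$. At the start of a phase, take the common coloring from condition 1, rename its colors $0,\dots,q-1$, and put it on the $N$ wires. This costs at most $7NW$. For each edge $uv$ in each sweep, fetch $s_u$ and $s_v$ in the colors of their wires. This evicts no edge of $G$ and serves all $W$ passes. So, apart from a one-time setup, a phase costs at most
$$7NW+2TDm\le 9NW.$$

*Online cost.* Fix the algorithm's coins. We claim that if a round for $H$ costs less than $DW$, then at some moment in it $G$ is cached and the wire colors form a $q$-coloring of $H$.

Indeed, some sweep costs less than $W$. In this sweep, each edge $uv$ of $H$ has a pass with no fetch, and at the start of that pass $G+s_u+s_v$ is cached. Also, every wire, including each palette wire, has a brick none of whose edges is fetched during the sweep. So each wire has the same color at all these moments, and $(*)$ proves the claim.

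Now fix the history before round $t$ of a phase, and consider the two continuations $\beta_t=0$ and $\beta_t=1$. Their costs in this round sum to at least $DW$. This is clear if either costs at least $DW$. Otherwise, by the claim and condition 2, they reach two caches that disagree on the colors of at least $DW$ bricks. Since both start from the same cache, each of these bricks has an edge fetched in at least one continuation.

The bit $\beta_t$ is independent of the history, so each phase has expected cost at least $TDW/2$. Average over the coins and let the number of phases grow. The competitive ratio is then at least $(TDW/2)/(9NW)=TD/(18N)$. ∎

## 4. Proof of Theorem 1

Let
$$h=\Big\lfloor\tfrac18\log\tfrac n{6k}\Big\rfloor,\qquad \ell=\min\{h,\lfloor\log k\rfloor\},\qquad q=2^\ell.$$
We may assume $h\ge1$, since otherwise $n/k$ is bounded and (1) suffices.

The vertices are the $N=2^{h+\ell}$ pairs $(x,c)\in\mathbb F_2^h\times\mathbb F_2^\ell$. *Row $x$* consists of the $q$ vertices with first component $x$. There is one pair of graphs for each $(i,j)$ with $1\le i\le h$ and $1\le j\le\ell$, so $T=h\ell$. In $H_{ij}^{\beta}$, every row is a clique, and
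$$(x,c)\text{ is adjacent to }(x+e_i,\,d)\iff c_j+d_j\ne\beta,$$
where $e_i$ is the $i$th unit vector.

*Condition 1.* Given the bits $\beta_{ij}$, let $A$ be the $\ell\times h$ matrix with $A_{ji}=\beta_{ij}$. Give $(x,c)$ the color $c+Ax$, read as a binary number. Colors within a row are distinct. If $(x,c)$ and $(x+e_i,d)$ have the same color, then $c+d=Ae_i$. Hence $c_j+d_j=\beta_{ij}$, and the two vertices are not adjacent.

*Condition 2.* In a $q$-coloring of $H_{ij}^0$, every row contains each of the $q$ colors once. Pair each vertex of row $x$ with the vertex of the same color in row $x+e_i$. This gives $N/2$ disjoint pairs. Each pair is nonadjacent in $H_{ij}^0$, hence adjacent in $H_{ij}^1$. A proper coloring of $H_{ij}^1$ must therefore change a vertex in every pair, so we may take $D=N/2$.

Finally, $T\le N$ and $m\le N^2$, so $6kNTm\le6kN^4\le6k\,2^{8h}\le n$. The lemma gives $\mathrm{Rand}\ge h\ell/36$. ∎

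## 5. Proof of Theorem 2

Let $L=\lfloor n/(6k)\rfloor$, and assume $L\ge1$. Let $P$ be a wire of length $3L$, with link $i$ joining bricks $i$ and $i+1$. Let $Q$ consist of the subwires on the first $L$ and last $L$ bricks, together with edges $y,y'$ joining their respective tails to one new node. This uses at most $3Lw+1\le n$ nodes per side. The two subwires have the same color when $P$ is cached, and different colors when $Q$ is cached.

The adversary works in stages whose targets alternate between $P$ and $Q$. In each stage it keeps requesting a missing edge of the target until the whole target is cached. No cache contains both targets, so the requests never run out.

Stop after $r$ requests, during stage $s$. Every request is a miss, and each of the stages $2,\dots,s-1$ changes the color of at least $L$ bricks. Hence
$$\mathrm{ALG}\ge\max\{r,\ (s-2)L\}.$$

For each $i$ with $L\le i<2L$, consider the following offline strategy. It gives bricks $1,\dots,i$ color 0 and the other bricks color 1. It caches $y$ and all of $P$ except link $i$. During $Q$-stages it holds $y'$ in place of link $2L$, which costs one fetch per change of stage.

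This strategy misses only requests for link $i$. It serves each at cost 2, by fetching the link in color 0 and then restoring the one evicted edge. Averaging over the $L$ strategies,
$$\mathrm{OPT}\le s+\frac{2r}L+O(nk)\le\frac3L\,\mathrm{ALG}+O(nk).$$
Letting $r\to\infty$ gives $\mathrm{Det}\ge L/3$. ∎

This completes the proof of the Sadeh–Kaplan theorem.

## 6. A further consequence: proof of Theorem 3

The lemma asks for many independent bits, each expensive to flip. An error-correcting code supplies them. We use the following theorem on $(3,6)$-regular low-density parity-check codes.

**Theorem (Gallager [4, Chapter 2]).** *There is $\delta>0$ such that, for every sufficiently large multiple $p$ of 6, there is a subspace $C\subseteq\mathbb F_2^p$ with two properties. It is defined by $p/2$ equations, each saying that six distinct coordinates sum to zero. Every nonzero vector of $C$ has at least $\delta p$ ones.*

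The all-ones vector $\mathbf 1$ lies in $C$, since six is even. We encode $C$ by 3-colorings, using a variant of the textbook reduction from not-all-equal satisfiability [5, Chapter 9].

*The graph $H$.* Take a vertex $o$ and *literals* $v_i,\bar v_i$ for $1\le i\le p$, and make each $\{o,v_i,\bar v_i\}$ a triangle. In a 3-coloring $f$ of these triangles, the literals use two colors. Read $f(v_1)$ as 0 and the other color as 1. The colors of $v_1,\dots,v_p$ then form a vector $x(f)$ with first coordinate 0, and every such vector arises.

For each equation and each of the 32 odd-parity assignments to its six coordinates, consider the six literals that this assignment makes true. Add a new 7-cycle, and join each of its vertices to one of these literals, using all six.

The coloring $f$ extends to this cycle exactly when the six literals do not all have the same color. If they all do, only two colors remain for an odd cycle. Otherwise, number the cycle $u_1,\dots,u_7$ so that the literals of $u_1$ and $u_7$ have different colors. Give $u_1$ the color of $u_7$'s literal, and color $u_2,\dots,u_7$ greedily. Each has at most two forbidden colors.

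The six literals have the same color exactly when $x(f)$, restricted to those coordinates, is the odd assignment or its complement, which is also odd. Hence $f$ extends to a 3-coloring of $H$ if and only if $x(f)\in C$.

*The pairs of graphs.* The space $\{x\in C:x_1=0\}$ has dimension at least $T=p/2-1$. Choose $T$ coordinates on which it takes all $2^T$ patterns. For each chosen coordinate $t$, put
$$H_t^0=H+v_t\bar v_1,\qquad H_t^1=H+v_tv_1 .$$
A 3-coloring $f$ of $H$ is proper on $H_t^\beta$ exactly when $x(f)_t=\beta$. So condition 1 holds with $q=3$.

For condition 2, let $f$ and $g$ be 3-colorings of $H_t^0$ and $H_t^1$, and let $z=x(f)+x(g)$. Since $z_1=0$ and $z_t=1$, both $z$ and $z+\mathbf 1$ are nonzero vectors of $C$. Thus $z$ has at least $\delta p$ ones and at least $\delta p$ zeros.

If $z_i\ne z_j$, then exactly one of $f,g$ gives $v_i$ and $v_j$ the same color, so $f$ and $g$ cannot agree on both vertices. Therefore they disagree on every $v_i$ with $z_i=0$, or on every $v_i$ with $z_i=1$. Condition 2 holds with $D=\lceil\delta p\rceil$.

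All of $N,m,T,D$ are $\Theta(p)$. If $n/k$ is large enough, we can choose $p=\Theta((n/k)^{1/3})$ with $6kNTm\le n$, and the lemma gives $\mathrm{Rand}=\Omega(p)$. If $n/k$ is bounded, (1) suffices. ∎

Theorem 3 does not cover $k=2$, where the randomized ratio remains between $\Omega(\log n)$ and $O(n)$.
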